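\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{A short proof of the large deviation principle for slow--fast
stochastic reaction--diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the large deviation principle of Hu, Salins and
Spiliopoulos for the slow component of a fully coupled slow--fast system of
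stochastic reaction--diffusion equations (SRDEs). The fast equation is handled
by a single contraction estimate. The upper bound follows from a dual formula
for the action functional and uses no occupation measures. The lower bound
follows from a direct mean square comparison of the controlled process with the
target path and uses no regularity of optimal controls. The proof also removes
the structural assumption that the original theorem places on the slow
diffusion coefficient. In any space dimension, this coefficient may be
degenerate and may depend on the fast variable.
\end{abstract}

\section{Introduction}

Consider, on a smooth bounded domain $D\subset\mathbb{R}^d$, $d\geq1$, the system
\begin{equation}\label{Eq:System}
\left\{\begin{aligned}
&\partial_tX^{\eps}=\mathcal{A}_1X^{\eps}+b_1(x,X^{\eps},Y^{\eps})
 +\sqrt{\eps}\,\sigma_1(x,X^{\eps},Y^{\eps})\,\partial_tW^{Q_1},\\
&\partial_tY^{\eps}=\frac1{\delta^2}\big[\mathcal{A}_2Y^{\eps}+b_2(x,X^{\eps},Y^{\eps})\big]
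 +\frac1\delta\,\sigma_2(x,X^{\eps},Y^{\eps})\,\partial_tW^{Q_2},\\
&X^{\eps}(0)=X_0,\quad Y^{\eps}(0)=Y_0,\qquad
 \mathcal{N}_1X^{\eps}=\mathcal{N}_2Y^{\eps}=0\ \text{ on }\partial D.
\end{aligned}\right.
\end{equation}
The $\mathcal{A}_i$ are elliptic operators with boundary operators
$\mathcal{N}_i$, and the initial data lie in $L^2(D)$. The two Gaussian noises
are white in time and may be correlated. The parameter $\delta=\delta(\eps)$
satisfies $\delta/\sqrt\eps\to0$ as $\eps\downarrow0$.

Hu, Salins and Spiliopoulos \cite[Theorem 3.4]{HSS} proved that the slow motion
$X^\eps$ satisfies a large deviation principle (LDP) in $C([0,T];L^2(D))$. They
assume that either $\sigma_1$ does not depend on the fast variable, or $d=1$ and
$\sigma_1^2$ is bounded above and away from zero. The general case is left open
in \cite[Section 6.1]{HSS}. Our goal is a simpler proof of their theorem. The
proof we give does not distinguish between the two cases, and it covers the
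general case as well.

As in \cite{HSS}, we start from the variational representation of Wiener
functionals, which leads to a controlled version of \eqref{Eq:System}. In
\cite{HSS} the upper bound comes from identifying the limits of the joint
occupation measures of the control and the fast motion. For the lower bound,
when $\sigma_1$ depends on the fast variable, the averaged covariance is
inverted to produce a regular feedback control. The limiting control equation is
then shown to be well posed and stable for such controls. We replace these steps
by three observations.

First, the fast equation is a contraction in a family of weighted norms
(Lemma \ref{Lm:Contraction}). This one estimate gives the moment bounds, the
ergodicity, the dependence on the slow variable and the fact that the control
does not affect the fast motion in the limit.

Second, the action functional is a supremum of continuous functionals
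$J_\varphi$ indexed by test functions (Lemma \ref{Lm:Dual}). The inequality
$\langle u,a\rangle\leq\frac12|u|^2+\frac12|a|^2$ separates the control from the
fast motion before any limit is taken. It bounds each $J_\varphi$ by the cost of
the control, so only ordinary averaging is needed for the upper bound.

Third, we compare the controlled process directly with the target path, in
$L^2(\Omega\times[0,T])$ (Lemma \ref{Lm:Recovery}). In this norm the stability
constant depends on the control only through its energy. Any Lipschitz
approximation of a square integrable feedback can therefore be used, however
large its Lipschitz constant, and the limiting control equation never has to be
solved. Tightness upgrades the convergence to the uniform norm and also gives
compactness of the level sets.

Averaging for SRDEs was established in \cite{Cerrai,CF}, and an LDP with
additive noise in \cite{WRD}. Occupation measures and viable pairs come from the
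finite dimensional work \cite{DS}, and they are also the method of the later
papers \cite{GSS,HHLY}. The papers \cite{HLL,HLY} treat equations with locally
monotone coefficients by time discretization, with a slow diffusion coefficient
that does not depend on the fast variable. We know of no earlier proof of the
theorem of \cite{HSS}, at its full strength, other than the original one.

Several of our tools are borrowed. Lemma \ref{Lm:HS} is due to Cerrai
\cite{Cerrai}. Unweighted forms of Lemma \ref{Lm:Contraction} appear in
\cite[Lemma 3.1]{Cerrai} and \cite[Section 4.3]{HSS}. The idea of evaluating the
feedback along an auxiliary fast motion is from \cite[Section 5.2]{HSS}, and
regularized feedbacks are also used in \cite{GaGa,HHLY}. Tightness by
factorization follows \cite{DKZ,GG}, and freezing the slow variable is
Khasminskii's idea \cite{Kh}. Dual formulas proved with the Riesz theorem are
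classical \cite{DG,KOV}. Related formulas are used for finite dimensional
slow--fast diffusions in \cite{Liptser,Puhalskii}, and for moderate deviations
with degenerate covariance in \cite{QY}. We prove all the estimates that we need
and use no result of \cite{HSS}.

Section \ref{S:Setup} lists the hypotheses and Section \ref{S:Main} states the
theorem. Section \ref{S:Controlled} studies the controlled system, and Section
\ref{S:LDP} proves the theorem. Section \ref{S:Remarks}, which the proof does not
use, recovers the averaging theorem of \cite{HSS} for occupation measures.
Appendix \ref{S:Ergodic} constructs the invariant measures of the fast motion.

\section{Set up: notation and hypotheses}\label{S:Setup}

Let $H=L^2(D)$ and $U=\ell^2$. We write $|\cdot|$ and
$\langle\cdot,\cdot\rangle$ for the norm and scalar product of either space,
$|\cdot|_0$ for the norm of $L^\infty(D)$, and $\|\cdot\|_{\HS}$ for the
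Hilbert--Schmidt norm. Let $W$ be a cylindrical Wiener process on $U$ with
augmented filtration $(\mathcal{F}_t)$, and let $W^{Q_i}=Q_iW$. The realization
of $\mathcal{A}_i$ in $H$ is $A_i$, its semigroup is $S_i(t)$, and
$|Y|_\theta=|(-A_2)^{\theta/2}Y|$.

\medskip\noindent\textit{Hypothesis 1.} For $i=1,2$ there are an orthonormal
basis $\{e_{i,k}\}$ of $H$, an orthonormal set $\{f_{i,k}\}$ in $U$ and numbers
$\lambda_{i,k}\geq0$ such that
\[
A_ie_{i,k}=-\alpha_{i,k}e_{i,k},\qquad
Q_iu=\sum_k\lambda_{i,k}\langle u,f_{i,k}\rangle e_{i,k},\qquad
\lambda:=\inf_{i,k}\alpha_{i,k}>0.
\]
Moreover, for some $\beta_i>0$ and $\rho_i\in(2,\infty]$,
\[
\kappa_i:=\sum_k\lambda_{i,k}^{\rho_i}|e_{i,k}|_0^2<\infty,\qquad
\zeta_i:=\sum_k\alpha_{i,k}^{-\beta_i}|e_{i,k}|_0^2<\infty,\qquad
\gamma_i:=\beta_i\Big(1-\frac2{\rho_i}\Big)<1.
\]
When $\rho_i=\infty$, the symbol $\kappa_i^{2/\rho_i}$ stands for
$\sup_k\lambda_{i,k}^2$, and the first condition means that this is finite. We set
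\[
K_i=(\beta_i/e)^{\gamma_i}\,\zeta_i^{1-2/\rho_i}\,\kappa_i^{2/\rho_i},\qquad
k_i(t)=\big(K_i\,t^{-\gamma_i}e^{-\lambda(1+2/\rho_i)t}\big)^{1/2}.
\]

\noindent\textit{Hypothesis 2.} The functions
$b_i,\sigma_i:D\times\mathbb{R}^2\to\mathbb{R}$ are measurable, and Lipschitz in
$(X,Y)$ uniformly in $x$. We have $\sup_x|b_2(x,0,0)|<\infty$ and
$|\sigma_2(x,X,Y)|\leq C(1+|X|)$. The Lipschitz constants of $b_2$ and $\sigma_2$
in $Y$ satisfy
\begin{equation}\label{Eq:Dissipative}
L^Y_{b_2}/\lambda+L^Y_{\sigma_2}\,|k_2|_{L^2(0,\infty)}<1.
\end{equation}

\noindent\textit{Hypothesis 3.} For some $0\leq\zeta<1-\gamma_1$,
\[
|b_1(x,X,Y)|+|\sigma_1(x,X,Y)|\leq C(1+|X|+|Y|^\zeta).
\]

\begin{remark}
These are Hypotheses 1--3 of \cite{HSS}. The conditions stated there for $d=1$
fall under the case $\rho_i=\infty$, in which we read the formula for $K_2$ in the
limiting sense above. The LDP of \cite{HSS} assumes their Hypothesis 4, which is
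Hypothesis 3 together with the restriction on $\sigma_1$ recalled in the
introduction. From their Hypothesis 5 we keep only $\delta/\sqrt\eps\to0$.
\end{remark}

Increasing $\zeta$ if necessary, we assume $\zeta>0$, and we put $p=2/\zeta>2$.
Only small $\eps$ matters, so we assume $\delta\leq\sqrt\eps\leq1$. Constants $C$
may change from line to line. They never depend on $\eps$, and they depend on a
control only through the bound $N$ on its energy.

For $X,Y\in H$, let $B_i(X,Y)\in H$ and $\sigma_i(X,Y)\in H$ be the functions
$b_i(\cdot,X(\cdot),Y(\cdot))$ and $\sigma_i(\cdot,X(\cdot),Y(\cdot))$. Both are
Lipschitz in $(X,Y)$. For $u\in U$ and $g\in L^\infty(D)$ put
\[
G_i(X,Y)u=\sigma_i(X,Y)\,Q_iu\in L^1(D),\qquad
G_i^*(X,Y)g=Q_i^*\big(\sigma_i(X,Y)g\big)\in U.
\]
Then $\langle G_iu,g\rangle=\langle u,G_i^*g\rangle$, and $G_i^*(X,Y)g$ is
Lipschitz in $(X,Y)$. Since $\zeta_i<\infty$, for $t>0$ the operator $S_i(t)$ is
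compact on $H$, and its eigenfunction expansion extends it to a bounded map from
$L^1(D)$ to $H$.

\begin{lemma}\label{Lm:HS}
For $g\in H$, acting by multiplication, and $t>0$, we have
$\|S_i(t)gQ_i\|_{\HS}\leq k_i(t)|g|$.
\end{lemma}
\begin{proof}
Drop the index $i$. The numbers $a_{jk}=\langle ge_j,e_k\rangle^2$ are symmetric,
and $\sum_ka_{jk}\leq|g|^2|e_j|_0^2$. Since $e^{-s}\leq(\beta/(es))^\beta$ for $s>0$,
\[
\|S(t)gQ\|_{\HS}^2=\sum_{j,k}\lambda_j^2e^{-2\alpha_kt}a_{jk}
\leq\Big(\frac{\beta}{et}\Big)^{\gamma}e^{-\lambda(1+2/\rho)t}
\sum_{j,k}\lambda_j^2\alpha_k^{-\gamma}a_{jk}.
\]
H\"older's inequality with weights $a_{jk}$ bounds the last sum by
$\kappa_i^{2/\rho_i}\zeta_i^{1-2/\rho_i}|g|^2$.
\end{proof}

Let $\xi(X,Y,u)=B_1(X,Y)+G_1(X,Y)u$. Since $D$ is bounded, Hypothesis 3 and
Jensen's inequality give $|B_1(X,Y)|+|\sigma_1(X,Y)|\leq C(1+|X|+|Y|^\zeta)$ in the
norm of $H$. Hence, for $0<t\leq T$,
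\begin{align}
|S_1(t)\xi(X,Y,u)|&\leq Ct^{-\gamma_1/2}(1+|u|)(1+|X|+|Y|^\zeta),\label{Eq:XiGrowth}\\
|S_1(t)[\xi(X,Y,u)-\xi(X',Y',u)]|&\leq Ct^{-\gamma_1/2}(1+|u|)(|X-X'|+|Y-Y'|).\label{Eq:XiLip}
\end{align}

\section{Variational representation and large deviations}\label{S:Main}

Fix $T>0$ and $X_0,Y_0\in H$. For real $N>0$, let $\mathcal{P}_2^N$ be the set of
predictable $U$-valued processes $u$ with $\int_0^T|u|^2dt\leq N$ almost surely.
For $u\in\mathcal{P}_2^N$, let $(X,Y)=(X^{\eps,u},Y^{\eps,u})$ be the mild
solution, started at $(X_0,Y_0)$, of
\begin{equation}\label{Eq:Controlled}
\left\{\begin{aligned}
dX&=[A_1X+\xi(X,Y,u)]\,dt+\sqrt\eps\,G_1(X,Y)\,dW,\\
dY&=\frac1{\delta^2}[A_2Y+B_2(X,Y)]\,dt+\frac1{\delta\sqrt\eps}G_2(X,Y)u\,dt
+\frac1\delta G_2(X,Y)\,dW.
\end{aligned}\right.
\end{equation}
The case $u=0$ is \eqref{Eq:System}. By the standard theory of equations with
Lipschitz coefficients, it has a unique mild solution, which belongs to
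$L^q(\Omega;C([0,T];H\times H))$ for every $q<\infty$; see \cite[Chapter 7]{DPZ}
and \cite[Section 2]{Cerrai}. The same is true for $u\in\mathcal{P}_2^N$ by
Girsanov's theorem, since the density and its inverse have all moments. The
controlled solution is obtained from the uncontrolled one by replacing $W$ with
$W+\eps^{-1/2}\int_0^\cdot u\,ds$.

\begin{theorem}[see \cite{BD,BDM}]\label{T:Representation}
For every bounded Borel function $f$ on $C([0,T];\mathbb{R}^\infty)$,
\[
-\ln\E e^{-f(W)}=\inf_u\E\Big[\frac12\int_0^T|u|^2dt+f\Big(W+\int_0^\cdot u\,ds\Big)\Big],
\]
where $u$ ranges over the predictable $U$-valued processes with
$\int_0^T|u|^2dt<\infty$ almost surely.
\end{theorem}

For a bounded continuous $h:C([0,T];H)\to\mathbb{R}$ with supremum norm $\|h\|$, set
\[
V^\eps=-\eps\ln\E e^{-h(X^\eps)/\eps},\qquad
V^\eps_N=\inf_{u\in\mathcal{P}_2^N}\E\Big[\frac12\int_0^T|u|^2dt+h(X^{\eps,u})\Big].
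\]
Theorem \ref{T:Representation}, with $u$ rescaled by $\sqrt\eps$, gives
\begin{equation}\label{Eq:Representation}
V^\eps\leq V_N^\eps\leq V^\eps+8\|h\|^2/N.
\end{equation}
For the second inequality, note that an $\eta$-optimal control has
$\E\int_0^T|u|^2dt\leq4\|h\|+2\eta$. Switching it off when its energy reaches $N$
changes it with probability at most $(4\|h\|+2\eta)/N$, and on that event the cost
grows by at most $2\|h\|$. Now let $\eta\to0$.

For fixed $X\in H$, let $P^X_t(Y,\cdot)$ be the transition probabilities of the
frozen equation
\begin{equation}\label{Eq:Frozen}
dY=[A_2Y+B_2(X,Y)]\,dt+G_2(X,Y)\,dW.
\end{equation}
We write $\mathcal{W}$ for the quadratic Wasserstein distance between probability
measures on $H$. The next lemma is proved in Appendix \ref{S:Ergodic}.

\begin{lemma}\label{Lm:Ergodic}
Equation \eqref{Eq:Frozen} has a unique invariant probability measure $\mu^X$.
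There are $\omega,\theta,C>0$ such that, for all $X,X',Y\in H$ and $t\geq0$,
\begin{gather}
\mathcal{W}(P^X_t(Y,\cdot),\mu^X)\leq Ce^{-\omega t}(1+|X|+|Y|),\label{Eq:Mixing}\\
\mathcal{W}(\mu^X,\mu^{X'})\leq C|X-X'|,\qquad
\int_H\big(|Y|^2+|Y|_\theta^2\big)\,\mu^X(dY)\leq C(1+|X|^2).\label{Eq:Mu}
\end{gather}
\end{lemma}

For $\psi\in C([0,T];H)$ put $m_\psi(dY\,dt)=\mu^{\psi(t)}(dY)\,dt$. The action
functional of \cite{HSS} is defined through the following notion, which we state
in terms of marginals rather than stochastic kernels.

\begin{definition}\label{Def:Viable}
A path $\psi\in C([0,T];H)$ and a measure $\mathrm{P}$ on $U\times H\times[0,T]$
form a \emph{viable pair} if the $(Y,t)$-marginal of $\mathrm{P}$ is $m_\psi$, if
$\int(|u|^2+|Y|_\theta^2)\,d\mathrm{P}<\infty$ for some $\theta>0$, and if for all
$t\in[0,T]$
\begin{equation}\label{Eq:Viable}
\psi(t)=S_1(t)X_0+\int_{U\times H\times[0,t]}S_1(t-s)\xi(\psi(s),Y,u)\,\mathrm{P}(du\,dY\,ds).
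\end{equation}
\end{definition}

\begin{theorem}[Large deviation principle]\label{T:LDP}
Assume Hypotheses 1, 2 and 3, and let $\delta/\sqrt\eps\to0$. With
$\inf\emptyset=\infty$, define
\[
S(\psi)=\inf\Big\{\frac12\int|u|^2\,d\mathrm{P}\ :\ (\psi,\mathrm{P})\text{ is a viable pair}\Big\}.
\]
Then $S$ has compact level sets in $C([0,T];H)$, and for every bounded continuous $h$
\[
\lim_{\eps\downarrow0}-\eps\ln\E\exp\Big(-\frac{h(X^\eps)}\eps\Big)
=\inf_{\psi\in C([0,T];H)}[S(\psi)+h(\psi)].
\]
Equivalently \cite[Section 1.2]{DE}, $\{X^\eps\}$ satisfies the LDP in
$C([0,T];H)$ with action functional $S$.
\end{theorem}

\section{Analysis of the controlled SRDEs}\label{S:Controlled}

\subsection{Step 1: A contraction estimate for the fast equation}

For a predictable $H$-valued process $Y$ and $\nu\in\mathbb{R}$, let
\[
\|Y\|_{2,\nu}^2=\int_0^Te^{-2\nu t}\,\E|Y(t)|^2dt,\qquad
\|Y\|_{\infty,\nu}^2=\sup_{t\leq T}e^{-2\nu t}\,\E|Y(t)|^2.
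\]
We omit $\nu$ when it is zero. Define
\[
I(Z,Y)(t)=\int_0^tS_2\Big(\frac{t-s}{\delta^2}\Big)
\Big[\frac1{\delta^2}B_2(Z(s),Y(s))\,ds+\frac1\delta G_2(Z(s),Y(s))\,dW(s)\Big].
\]

\begin{lemma}\label{Lm:Contraction}
There are $\omega\in(0,\lambda)$ and $C$, independent of $\delta$ and $T$, with the
following properties. Let $q\in\{2,\infty\}$ and $\nu\geq-\omega/\delta^2$. If
processes with finite $\|\cdot\|_q$ norm satisfy $Y=F+I(Z,Y)$ and
$Y'=F'+I(Z',Y')$, then
\begin{equation}\label{Eq:Contraction}
\|Y-Y'\|_{q,\nu}\leq C\big(\|F-F'\|_{q,\nu}+\|Z-Z'\|_{q,\nu}\big).
\end{equation}
If $\|F\|_\infty$ and $\|Z\|_\infty$ are finite, then $Y=F+I(Z,Y)$ has a unique
solution with $\|Y\|_\infty<\infty$, and
\begin{equation}\label{Eq:FastMoment}
\|Y\|_\infty\leq C(1+\|F\|_\infty+\|Z\|_\infty).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{Eq:Dissipative} and dominated convergence, there is
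$\omega\in(0,\lambda/2)$ with
\[
\ell:=L^Y_{b_2}/(\lambda-\omega)+L^Y_{\sigma_2}\,|e^{\omega t}k_2|_{L^2(0,\infty)}<1.
\]
Let $r_b(t)$ be the $L^2(\Omega;H)$ norm of $e^{-\nu t}[B_2(Z,Y)-B_2(Z',Y')](t)$, and
define $r_\sigma$ in the same way from $\sigma_2$. Minkowski's inequality, the
It\^o isometry and Lemma \ref{Lm:HS} give
\[
e^{-\nu t}\big(\E|I(Z,Y)(t)-I(Z',Y')(t)|^2\big)^{1/2}
\leq(g_b*r_b)(t)+\big((g_\sigma*r_\sigma^2)(t)\big)^{1/2},
\]
where $g_b(t)=\delta^{-2}e^{-(\lambda-\omega)t/\delta^2}$ and
$g_\sigma(t)=\delta^{-2}e^{2\omega t/\delta^2}k_2(t/\delta^2)^2$. The integrals of
these kernels over $(0,\infty)$ are $1/(\lambda-\omega)$ and
$|e^{\omega t}k_2|_{L^2}^2$. Young's convolution inequality in $L^q$ and in
$L^{q/2}$ therefore yields
\[
\|I(Z,Y)-I(Z',Y')\|_{q,\nu}\leq\ell\,\|Y-Y'\|_{q,\nu}+C\|Z-Z'\|_{q,\nu}.
\]
The same computation gives $\|I(0,0)\|_\infty\leq C$. Since $\ell<1$, both
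estimates follow, and the contraction principle gives existence and uniqueness.
\end{proof}

We write $Y^\delta[Z]$ for the solution with $F(t)=S_2(t/\delta^2)Y_0$. It is the
uncontrolled fast motion driven by the slow input $Z$.

\subsection{Step 2: Tightness of the slow process}

\begin{lemma}\label{Lm:Tight}
For each $N$, the laws of $X^{\eps,u}$, over all $\eps$ and all
$u\in\mathcal{P}_2^N$, are tight in $C([0,T];H)$. Moreover,
\begin{equation}\label{Eq:Apriori}
\E\sup_{t\leq T}|X^{\eps,u}(t)|^p+\|Y^{\eps,u}\|_2^2\leq C
\end{equation}
and
\begin{equation}\label{Eq:Decoupling}
\big\|Y^{\eps,u}-Y^\delta[X^{\eps,u}]\big\|_2\leq C\delta/\sqrt\eps.
\end{equation}
\end{lemma}
\begin{proof}
Write $(X,Y)=(X^{\eps,u},Y^{\eps,u})$ and $M=\E\sup_{t\leq T}|X(t)|^p<\infty$. The
equation for $Y$ differs from the equation for $Y^\delta[X]$ by the term
\[
F^u(t)=\frac1{\delta\sqrt\eps}\int_0^tS_2\Big(\frac{t-s}{\delta^2}\Big)G_2(X(s),Y(s))u(s)\,ds.
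\]
By Lemma \ref{Lm:HS}, the bound on $\sigma_2$ and Young's inequality,
\[
|F^u|_{L^2(0,T;H)}\leq C\frac\delta{\sqrt\eps}\,|k_2|_{L^1(0,\infty)}\sqrt N
\Big(1+\sup_{t\leq T}|X(t)|\Big).
\]
Lemma \ref{Lm:Contraction} then gives
\begin{equation}\label{Eq:FastBySlow}
\|Y-Y^\delta[X]\|_2\leq C\frac\delta{\sqrt\eps}(1+M^{1/p}),\qquad
\|Y\|_2\leq C(1+M^{1/p}).
\end{equation}

For the slow process we use factorization. Since $\zeta<1-\gamma_1$, we can fix $a$
with $1/p<a<(1-\gamma_1)/2$. The beta integral and the stochastic Fubini theorem
give $X=S_1(\cdot)X_0+\mathcal{R}\Phi$, where
\begin{align*}
\mathcal{R}\Phi(t)&=\frac{\sin\pi a}\pi\int_0^t(t-s)^{a-1}S_1(t-s)\Phi(s)\,ds,\\
\Phi(t)&=\int_0^t(t-s)^{-a}S_1(t-s)\big[\xi(X,Y,u)\,ds+\sqrt\eps\,G_1(X,Y)\,dW(s)\big].
\end{align*}
Because $1/p<a\leq1$ and $S_1(t)$ is compact for $t>0$, the operator
$\mathcal{R}:L^p(0,T;H)\to C([0,T];H)$ is compact; see \cite{GG} or
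\cite[Proposition 8.4]{DPZ}.

Let $g=1+|X|+|Y|^\zeta$. Apply \eqref{Eq:XiGrowth} and the Cauchy--Schwarz
inequality to the first part of $\Phi$, and Lemma \ref{Lm:HS} and the
Burkholder--Davis--Gundy inequality to the second. This gives
\[
\E|\Phi(t)|^p\leq C\,\E\Big(\int_0^t(t-s)^{-2a-\gamma_1}g(s)^2ds\Big)^{p/2}.
\]
The kernel is integrable and $\zeta p=2$, so Young's inequality yields
\begin{equation}\label{Eq:Phi}
\E\int_0^t|\Phi|^pds\leq C\,\E\int_0^tg^p\,ds
\leq C\Big(1+\|Y\|_2^2+\int_0^t\E|X(s)|^pds\Big).
\end{equation}
By H\"older's inequality, $\sup_{s\leq t}|X(s)|^p\leq C(1+\int_0^t|\Phi|^pds)$.
Gr\"onwall's lemma and \eqref{Eq:FastBySlow} now give
$M\leq C(1+\|Y\|_2^2)\leq C(1+M^{2/p})$. As $p>2$, we get $M\leq C$, which proves
\eqref{Eq:Apriori} and \eqref{Eq:Decoupling}. Finally, \eqref{Eq:Phi} bounds
$\E\int_0^T|\Phi|^pds$ uniformly, and tightness follows from the compactness of
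$\mathcal{R}$.
\end{proof}

\subsection{Step 3: Averaging}

For a function $f(t,X,Y)$ we write $\bar f(t,X)=\int_Hf(t,X,Y)\,\mu^X(dY)$.

\begin{lemma}\label{Lm:Averaging}
Let $Z=Z^\eps$ be continuous adapted processes that are tight in $C([0,T];H)$ and
satisfy $\sup_\eps\E\sup_t|Z(t)|^p<\infty$. Let $f$ be a Borel function on
$[0,T]\times H\times H$ with values in $\mathbb{R}$ or in $H$. Suppose that
$|f(t,0,0)|$ and the Lipschitz constant of $f(t,\cdot,\cdot)$ are at most $L(t)$,
where $L\in L^1(0,T)$. Then
\[
\lim_{\eps\downarrow0}\E\Big|\int_0^T\big[f(t,Z(t),Y^\delta[Z](t))-\bar f(t,Z(t))\big]dt\Big|^2=0.
\]
\end{lemma}
\begin{proof}
Call the integrand $\Theta(t)$. By \eqref{Eq:Mu}, $\bar f(t,\cdot)$ is Lipschitz with
constant $CL(t)$. By \eqref{Eq:Mu} and \eqref{Eq:FastMoment},
$\E|\Theta(t)|^2\leq CL(t)^2$. We have
\[
\E\Big|\int_0^T\Theta\,dt\Big|^2
=2\iint_{s<t}\E\big\langle\Theta(s),\E[\Theta(t)\,|\,\mathcal{F}_s]\big\rangle\,ds\,dt.
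\]
By dominated convergence, it suffices to show that
$\E[\Theta(t)\,|\,\mathcal{F}_s]\to0$ in $L^2(\Omega)$ for fixed $s<t$ with
$L(t)<\infty$.

Let $r=t-\delta$, which exceeds $s$ for small $\eps$. Freeze the input at time $r$
by setting
\[
Y'=Y^\delta[Z(\cdot\wedge r)],\qquad\Theta'=f(t,Z(r),Y'(t))-\bar f(t,Z(r)).
\]
Estimate \eqref{Eq:Contraction} on $[0,t]$, with $q=\infty$ and $\nu=0$, gives
\[
\E|\Theta(t)-\Theta'|^2\leq CL(t)^2\sup_{r\leq t'\leq t}\E|Z(t')-Z(r)|^2.
\]
This tends to zero by tightness and the moment bound, since $p>2$. After time $r$,
the process $Y'$ solves \eqref{Eq:Frozen} at speed $\delta^{-2}$ with the
$\mathcal{F}_r$-measurable parameter $Z(r)$. By the Markov property, the law of
$Y'(t)$ given $\mathcal{F}_r$ is $P^{Z(r)}_{1/\delta}(Y'(r),\cdot)$. Hence
\eqref{Eq:Mixing} gives
\[
\big|\E[\Theta'\,|\,\mathcal{F}_r]\big|\leq CL(t)\,e^{-\omega/\delta}\,(1+|Z(r)|+|Y'(r)|),
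\]
which tends to zero in $L^2(\Omega)$ by \eqref{Eq:FastMoment}. Since
$\mathcal{F}_s\subset\mathcal{F}_r$, the lemma follows.
\end{proof}

\section{The large deviation principle -- Proof of Theorem \ref{T:LDP}}\label{S:LDP}

We first rewrite the action functional. A \emph{test function} is a finite sum
$\varphi(t)=\sum_kc_k(t)e_{1,k}$ with $c_k\in C^1([0,T])$. For such $\varphi$ and for
$\psi\in C([0,T];H)$, set
\begin{align*}
\Lambda_\varphi(\psi)&=\langle\psi(T),\varphi(T)\rangle-\langle X_0,\varphi(0)\rangle
-\int_0^T\langle\psi,\varphi'+A_1\varphi\rangle\,dt,\\
\mathcal{H}_\varphi(t,X,Y)&=\langle B_1(X,Y),\varphi(t)\rangle+\tfrac12|G_1^*(X,Y)\varphi(t)|^2,\\
J_\varphi(\psi)&=\Lambda_\varphi(\psi)-\int_0^T\bar{\mathcal{H}}_\varphi(t,\psi(t))\,dt.
\end{align*}
Each $J_\varphi$ is continuous on $C([0,T];H)$. Indeed, by \eqref{Eq:Mu}, both the
$\mu^X$-mean and the $L^2(\mu^X)$ norm of a Lipschitz function of $(X,Y)$ are
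Lipschitz in $X$.

\begin{lemma}\label{Lm:Dual}
We have $S=\sup_\varphi J_\varphi$. If $S(\psi)<\infty$, there is
$v\in L^2(m_\psi;U)$ with $\frac12|v|^2_{L^2(m_\psi)}=S(\psi)$ such that, for all
$t\in[0,T]$,
\begin{equation}\label{Eq:Feedback}
\psi(t)=S_1(t)X_0+\int_{H\times[0,t]}S_1(t-s)\xi(\psi(s),Y,v(s,Y))\,m_\psi(dY\,ds).
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathrm{P}=\mathrm{P}_t(du\,dY)\,dt$ have marginal $m_\psi$ and satisfy
$\int|u|^2d\mathrm{P}<\infty$. The integral in \eqref{Eq:Viable} then converges
absolutely, by \eqref{Eq:XiGrowth}, \eqref{Eq:Mu} and the Cauchy--Schwarz
inequality. Equation \eqref{Eq:Viable} is equivalent to
\begin{equation}\label{Eq:Weak}
\Lambda_\varphi(\psi)=\int\big[\langle B_1(\psi(t),Y),\varphi(t)\rangle
+\langle u,G_1^*(\psi(t),Y)\varphi(t)\rangle\big]\,d\mathrm{P}\quad\text{for all }\varphi.
\end{equation}
Indeed, both say that each coordinate $\psi_k=\langle\psi,e_{1,k}\rangle$ starts at
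$\langle X_0,e_{1,k}\rangle$ and solves
$\psi_k'=-\alpha_{1,k}\psi_k+\int\langle\xi,e_{1,k}\rangle\,d\mathrm{P}_t$.
For a viable pair, \eqref{Eq:Weak} and
$\langle u,a\rangle\leq\frac12|u|^2+\frac12|a|^2$ give
$J_\varphi(\psi)\leq\frac12\int|u|^2d\mathrm{P}$. Thus $\sup_\varphi J_\varphi\leq S$.

Conversely, suppose that $j=\sup_\varphi J_\varphi(\psi)$ is finite. The functional
$l(\varphi)=\Lambda_\varphi(\psi)-\int\langle B_1,\varphi\rangle\,dm_\psi$ is linear.
Optimizing the inequality $J_{c\varphi}(\psi)\leq j$ over $c\in\mathbb{R}$ gives
\[
l(\varphi)^2\leq2j\,|G_1^*\varphi|^2_{L^2(m_\psi)}.
\]
So $G_1^*\varphi\mapsto l(\varphi)$ is a well defined bounded functional on a
subspace of $L^2(m_\psi;U)$. By the Riesz theorem there is $v$ with
$|v|^2_{L^2(m_\psi)}\leq2j$ and $l(\varphi)=\int\langle v,G_1^*\varphi\rangle\,dm_\psi$
for all $\varphi$. The image $\mathrm{P}$ of $m_\psi$ under
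$(Y,t)\mapsto(v(t,Y),Y,t)$ then satisfies \eqref{Eq:Weak}, and it has the required
moments by \eqref{Eq:Mu}. Hence $(\psi,\mathrm{P})$ is viable, \eqref{Eq:Feedback}
holds, and $S(\psi)\leq\frac12|v|^2_{L^2(m_\psi)}\leq j$.
\end{proof}

\subsection{Laplace principle upper bound}

We prove that $\liminf_{\eps\downarrow0}V^\eps\geq\inf(S+h)$. Below, $o(1)$ denotes a
quantity that tends to zero in $L^1(\Omega)$.

\begin{lemma}\label{Lm:Cost}
For any controls $u^\eps\in\mathcal{P}_2^N$ and any test function $\varphi$,
\[
J_\varphi(X^{\eps,u^\eps})\leq\frac12\int_0^T|u^\eps|^2dt+o(1).
\]
\end{lemma}
\begin{proof}
Write $u=u^\eps$, $(X,Y)=(X^{\eps,u},Y^{\eps,u})$ and $\hat Y=Y^\delta[X]$. It\^o's
formula for finitely many coordinates of $X$ gives
\begin{equation}\label{Eq:Tested}
\Lambda_\varphi(X)=\int_0^T\big[\langle B_1(X,Y),\varphi\rangle
+\langle u,G_1^*(X,Y)\varphi\rangle\big]dt
+\sqrt\eps\int_0^T\langle G_1^*(X,Y)\varphi,dW\rangle.
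\end{equation}
The last term is $o(1)$ by \eqref{Eq:Apriori}. Replacing $Y$ by $\hat Y$ in the
first integral changes it by at most $C\int_0^T(1+|u|)|Y-\hat Y|\,dt$, which is
$o(1)$ by \eqref{Eq:Decoupling}. Therefore
\[
\Lambda_\varphi(X)\leq\frac12\int_0^T|u|^2dt+\int_0^T\mathcal{H}_\varphi(t,X,\hat Y)\,dt+o(1).
\]
It remains to replace $\mathcal{H}_\varphi$ by $\bar{\mathcal{H}}_\varphi$. If the
term $|G_1^*\varphi|^2$ is truncated at a level $M$, then $\mathcal{H}_\varphi$
becomes Lipschitz in $(X,Y)$, and Lemmas \ref{Lm:Tight} and \ref{Lm:Averaging}
allow the replacement. The truncation error at a point $(t,X,Y)$ is at most
\[
M^{1-p/2}|G_1^*(X,Y)\varphi(t)|^p\leq CM^{1-p/2}(1+|X|^p+|Y|^2).
\]
By \eqref{Eq:Apriori}, \eqref{Eq:FastMoment} and \eqref{Eq:Mu}, it contributes at
most $CM^{1-p/2}$ in $L^1(\Omega)$ to the time integrals of both
$\mathcal{H}_\varphi$ and $\bar{\mathcal{H}}_\varphi$. Let $\eps\to0$ and then
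$M\to\infty$.
\end{proof}

The space $C([0,T];H)$ is separable and the $J_\varphi$ are continuous. By the
Lindel\"of property, $S=\sup_nJ_{\varphi_n}$ for some sequence $(\varphi_n)$. The
bounded continuous functions
\[
S^{(n)}=n\wedge\max(0,J_{\varphi_1},\dots,J_{\varphi_n})
\]
then increase to $S$.

Fix $N$ and choose $u^\eps\in\mathcal{P}_2^N$ whose cost is within $\eps$ of
$V_N^\eps$. Take a sequence $\eps\to0$ along which $V_N^\eps$ tends to its lower
limit. By Lemma \ref{Lm:Tight}, we may assume that $X^{\eps,u^\eps}$ converges in
law to some $\bar X$ along this sequence. Lemma \ref{Lm:Cost} gives, for every $n$,
\[
\liminf_{\eps\downarrow0}V_N^\eps\geq\lim\E\big[(S^{(n)}+h)(X^{\eps,u^\eps})\big]
=\E\big[(S^{(n)}+h)(\bar X)\big].
\]
As $n\to\infty$, the right side increases to $\E[(S+h)(\bar X)]\geq\inf(S+h)$.
Letting $N\to\infty$ in \eqref{Eq:Representation} proves the upper bound.

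\subsection{Laplace principle lower bound}

\begin{lemma}\label{Lm:Recovery}
If $2S(\psi)<N$, there are controls $u^\eps\in\mathcal{P}_2^N$ such that
$X^{\eps,u^\eps}\to\psi$ in probability in $C([0,T];H)$.
\end{lemma}
\begin{proof}
\emph{The control.} Take $v$ from Lemma \ref{Lm:Dual}, and let $\eta>0$ satisfy
$(|v|_{L^2(m_\psi)}+\eta)^2<N$. Since $m_\psi$ is a finite Borel measure on a metric
space, Lipschitz functions with bounded support are dense in $L^2(m_\psi;U)$.
Choose such a function $w$ with $|w-v|_{L^2(m_\psi)}\leq\eta$. Constants that depend
on $w$ are written $C_w$. Constants written $C$ depend on neither $w$ nor $\eta$.

Let $\hat Y=Y^\delta[\psi]$ and define
\[
\tilde u(t)=w(t,\hat Y(t)),\qquad
\tau=T\wedge\inf\Big\{t:\int_0^t|\tilde u|^2ds\geq N\Big\},\qquad
u=\tilde u\,\1_{[0,\tau]}\in\mathcal{P}_2^N.
\]
Lemma \ref{Lm:Averaging}, with $Z=\psi$ and $f=|w|^2$, shows that
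$\int_0^T|\tilde u|^2dt$ converges in $L^2(\Omega)$ to $|w|^2_{L^2(m_\psi)}<N$. Hence
$\Prob(\tau<T)\to0$. With $(X,Y)=(X^{\eps,u},Y^{\eps,u})$ we can write
\begin{equation}\label{Eq:Difference}
X(t)-\psi(t)=\int_0^tS_1(t-s)\big[\xi(X,Y,u)-\xi(\psi,\hat Y,u)\big]ds+R(t),
\end{equation}
where
\[
R(t)=\int_0^tS_1(t-s)\xi(\psi,\hat Y,u)\,ds-\big(\psi(t)-S_1(t)X_0\big)
+\sqrt\eps\int_0^tS_1(t-s)G_1(X,Y)\,dW.
\]

\emph{The remainder.} We claim that
\begin{equation}\label{Eq:Remainder}
\limsup_{\eps\downarrow0}\|R\|_2\leq C\eta.
\end{equation}
The stochastic term has $\|\cdot\|_2$ norm at most $C\sqrt\eps$, by Lemma
\ref{Lm:HS} and \eqref{Eq:Apriori}. Next, $|\sigma_1(\psi(s),Y)|$ is bounded on the
support of $w$. So replacing $u$ by $\tilde u$ changes the first integral in $R(t)$
by at most $C_w\1_{\{\tau<T\}}$. For the same reason, for fixed $t$ the function
\[
f(s,Y)=\1_{\{s<t\}}\,S_1(t-s)\,\xi(\psi(s),Y,w(s,Y))
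\]
satisfies the assumptions of Lemma \ref{Lm:Averaging} with
$L(s)=C_w\1_{\{s<t\}}(t-s)^{-\gamma_1/2}$. The first integral in $R(t)$ therefore
converges in $L^2(\Omega;H)$ to $\int f\,dm_\psi$, and its norm in that space is at
most $C_w$ for all $t$ and $\eps$. Finally, \eqref{Eq:Feedback}, Lemma \ref{Lm:HS}
and \eqref{Eq:Mu} give
\[
\Big|\int f\,dm_\psi-\big(\psi(t)-S_1(t)X_0\big)\Big|
\leq\Big(\int_{H\times[0,t]}k_1(t-s)^2|\sigma_1(\psi(s),Y)|^2\,dm_\psi\Big)^{1/2}\eta
\leq C\eta.
\]
Dominated convergence in $t$ proves \eqref{Eq:Remainder}.

\emph{The comparison.} Let $\nu>0$. Multiply \eqref{Eq:Difference} by $e^{-\nu t}$
and use \eqref{Eq:XiLip}. The integral is then bounded by the convolution of
$Ce^{-\nu t}t^{-\gamma_1/2}$ with
\[
(1+|u(t)|)\,e^{-\nu t}\big(|X(t)-\psi(t)|+|Y(t)-\hat Y(t)|\big).
\]
On each sample path apply Young's inequality
$|k*g|_{L^2}\leq|k|_{L^2}|g|_{L^1}$, and then the Cauchy--Schwarz inequality with
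$\int_0^T|u|^2dt\leq N$. Taking $L^2(\Omega)$ norms, we obtain
\[
\|X-\psi\|_{2,\nu}\leq C\Big(\int_0^Te^{-2\nu t}t^{-\gamma_1}dt\Big)^{1/2}
\big(\|X-\psi\|_{2,\nu}+\|Y-\hat Y\|_{2,\nu}\big)+\|R\|_2.
\]
By \eqref{Eq:Decoupling} and \eqref{Eq:Contraction},
\[
\|Y-\hat Y\|_{2,\nu}\leq\|Y-Y^\delta[X]\|_2+\|Y^\delta[X]-Y^\delta[\psi]\|_{2,\nu}
\leq C\delta/\sqrt\eps+C\|X-\psi\|_{2,\nu}.
\]
The constants in these two displays depend on neither $\nu$ nor $w$. We can thus fix
$\nu$, independently of $w$, so large that the terms $\|X-\psi\|_{2,\nu}$ on the
right are absorbed on the left. Since $\|\cdot\|_2\leq e^{\nu T}\|\cdot\|_{2,\nu}$,
estimate \eqref{Eq:Remainder} gives
$\limsup_{\eps\downarrow0}\|X-\psi\|_2\leq C\eta$.

As $\eta$ can be taken arbitrarily small,
$\inf_{u\in\mathcal{P}_2^N}\|X^{\eps,u}-\psi\|_2\to0$. Choose
$u^\eps\in\mathcal{P}_2^N$ with $\|X^{\eps,u^\eps}-\psi\|_2\to0$. The laws of
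$X^{\eps,u^\eps}$ are tight in $C([0,T];H)$ by Lemma \ref{Lm:Tight}. Every limit law
is carried by the continuous paths that equal $\psi$ almost everywhere, so it is
the point mass at $\psi$.
\end{proof}

By \eqref{Eq:Representation} and Lemma \ref{Lm:Recovery}, whenever $2S(\psi)<N$,
\[
\limsup_{\eps\downarrow0}V^\eps\leq\limsup_{\eps\downarrow0}V_N^\eps\leq N/2+h(\psi).
\]
Letting $N\downarrow2S(\psi)$ and minimizing over $\psi$ gives
$\limsup_{\eps\downarrow0}V^\eps\leq\inf(S+h)$.

\subsection{Compactness of level sets}

Let $0\leq s<\infty$. The set $\{S\leq s\}$ is closed, since $S$ is a supremum of
continuous functions. Put $N=2s+1$. By Lemma \ref{Lm:Tight} there is a compact set
$K\subset C([0,T];H)$ with $\Prob(X^{\eps,u}\in K)\geq1/2$ for all $\eps$ and all
$u\in\mathcal{P}_2^N$. By Lemma \ref{Lm:Recovery}, every $\psi$ with $S(\psi)\leq s$ is
a limit in probability of such processes, so it lies in $K$. Hence $\{S\leq s\}$ is
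compact. This completes the proof of Theorem \ref{T:LDP}.\qed

\section{Remarks and consequences}\label{S:Remarks}

\subsection{Limits of occupation measures}

The proof in \cite{HSS} rests on an averaging theorem for the controlled system,
\cite[Theorem 3.3]{HSS}. We did not need it, but it also follows from Section
\ref{S:Controlled}. Let $\Delta=\Delta(\eps)\in(0,1]$ tend to zero at any rate. Take
$u=u^\eps\in\mathcal{P}_2^N$, extend it by zero after time $T$, and write
$(X,Y)=(X^{\eps,u},Y^{\eps,u})$. Define a random measure $\mathrm{P}^\eps$ on
$U\times H\times[0,T]$ by
\[
\int f\,d\mathrm{P}^\eps=\int_0^T\frac1\Delta\int_t^{t+\Delta}f(u(s),Y(s),t)\,ds\,dt.
\]

\begin{proposition}
Give $U$ its weak topology. Under the assumptions of Theorem \ref{T:LDP}, the pairs
$(X,\mathrm{P}^\eps)$ are tight. Every sequence $\eps\to0$ has a subsequence along
which they converge in law, and the limit is almost surely a viable pair.
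\end{proposition}
\begin{proof}
The estimates of Section \ref{S:Controlled} hold on $[0,T+1]$. Apply
$(-A_2)^{\theta/2}$ to the mild equation for $Y$. Estimate its terms by Young's
inequality as in Lemmas \ref{Lm:Contraction} and \ref{Lm:Tight}, now with the
kernels \eqref{Eq:Smoothing}. By \eqref{Eq:Apriori} this gives
$\E\int_0^{T+1}|Y|_\theta^2\,dt\leq C$. Hence $\E\int g\,d\mathrm{P}^\eps\leq C$ for
$g=|u|^2+|Y|^2_\theta$. The sublevel sets of $g$ are compact and metrizable, and
therefore so is the set $\mathcal{K}_M$ of measures of mass $T$ with
$\int g\,d\mathrm{P}\leq M$. Since $\Prob(\mathrm{P}^\eps\notin\mathcal{K}_M)\leq C/M$,
Lemma \ref{Lm:Tight} gives tightness. Convergent subsequences exist by Prokhorov's
theorem, which holds in completely regular spaces when the compact sets are
metrizable \cite[Section 8.6]{Bogachev}.

For a bounded Lipschitz function $f(t,Y)$ or a test function $\varphi$, let
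$\Psi(\psi,\mathrm{P})$ be
\[
\int f\,d\mathrm{P}-\int f\,dm_\psi\qquad\text{or}\qquad
\Lambda_\varphi(\psi)-\int\langle\xi(\psi(t),Y,u),\varphi(t)\rangle\,d\mathrm{P}.
\]
These functionals are continuous on $C([0,T];H)\times\mathcal{K}_M$. Indeed, they are
Lipschitz in $\psi$ there. For fixed $\psi$, the integrands are continuous on the
sublevel sets of $g$ and bounded by $C(1+g)^{(1+\zeta)/2}$, where $\zeta<1$.

We claim that $\Psi(X,\mathrm{P}^\eps)\to0$ in probability. If $\mathrm{P}^\eps$ is
replaced by the image of $dt$ under $t\mapsto(u(t),Y(t),t)$, this follows from
\eqref{Eq:Decoupling} and Lemma \ref{Lm:Averaging} in the first case, and from
\eqref{Eq:Tested} in the second. By Fubini's theorem, the replacement changes
$\Psi$ by at most
\[
C\Big(\Delta+\sup_{\substack{s,t\leq T\\|t-s|\leq\Delta}}|X(t)-X(s)|\Big)\int_0^Tq\,ds
+C\int_{[0,\Delta]\cup[T,T+\Delta]}q\,ds,
\]
where $q(s)=(1+|u(s)|)(1+\sup_t|X(t)|+|Y(s)|^\zeta)$. This tends to zero in
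probability, because $X$ is tight and $q$ is bounded in probability in
$L^{2/(1+\zeta)}(0,T+1)$, with $2/(1+\zeta)>1$.

By the portmanteau theorem, a limit pair satisfies $\Psi=0$ with probability at least
$1-C/M$ for every $M$, hence almost surely. It also satisfies
$\int g\,d\mathrm{P}<\infty$ almost surely. Countably many $f$ and $\varphi$ suffice
to identify the marginal and to give \eqref{Eq:Weak}, so the pair is viable.
\end{proof}

\subsection{Other regimes}

The condition $\delta/\sqrt\eps\to0$ is what makes the right side of
\eqref{Eq:Decoupling} vanish. Without it, a control of bounded energy can change the
statistics of the fast motion, and a different action functional is expected; see
\cite{DS} and \cite[Section 6.2]{HSS}. We make no claim about those regimes.

\appendix
\section{Ergodic properties of the frozen fast process}\label{S:Ergodic}

\begin{proof}[Proof of Lemma \ref{Lm:Ergodic}]
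Let $Y^{X,Y}$ solve \eqref{Eq:Frozen} with initial value $Y$. Apply Lemma
\ref{Lm:Contraction} with $\delta=1$, $q=\infty$, $Z=X$ and $F=S_2(\cdot)Y$. Taking
$\nu=0$ in the first two lines below and $\nu=-\omega$ in the third, we get for all
$t\geq0$
\begin{align*}
\E|Y^{X,Y}(t)|^2&\leq C(1+|X|^2+|Y|^2),\\
\E|Y^{X,Y}(t)-Y^{X',Y}(t)|^2&\leq C|X-X'|^2,\\
\E|Y^{X,Y}(t)-Y^{X,Y'}(t)|^2&\leq Ce^{-2\omega t}|Y-Y'|^2.
\end{align*}
The probability measures on $H$ with finite second moment form a complete metric
space under $\mathcal{W}$. By the first and third lines, $P_t^X$ acts on this space
with Lipschitz constant $Ce^{-\omega t}$. For a large $t$ it therefore has a unique
fixed point $\mu^X$. This measure is invariant, because the maps $P_t^X$ commute. It
follows that
\[
\mathcal{W}(P^X_t(Y,\cdot),\mu^X)^2\leq Ce^{-2\omega t}\int_H|Y-Y'|^2\mu^X(dY').
\]
Thus $P_t^X(Y,\cdot)\to\mu^X$ for every $Y$, and there is no other invariant
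probability measure. Letting $t\to\infty$ in the first two lines, with $Y=0$, gives
$\int|Y|^2d\mu^X\leq C(1+|X|^2)$ and $\mathcal{W}(\mu^X,\mu^{X'})\leq C|X-X'|$. The
last display then gives \eqref{Eq:Mixing}.

Finally, fix $0<\theta<1-\gamma_2$. Writing $S_2(t)=S_2(t/2)S_2(t/2)$ and using Lemma
\ref{Lm:HS}, we have for $g\in H$
\begin{equation}\label{Eq:Smoothing}
|S_2(t)g|_\theta\leq Ct^{-\theta/2}e^{-\lambda t/2}|g|,\qquad
\|(-A_2)^{\theta/2}S_2(t)gQ_2\|_{\HS}\leq Ct^{-\theta/2}k_2(t/2)|g|.
\end{equation}
Both kernels belong to $L^1(0,\infty)\cap L^2(0,\infty)$. The mild formula at time $1$
therefore gives $\E|Y^{X,Y}(1)|_\theta^2\leq C(1+|X|^2+|Y|^2)$. Integrating this
against the invariant measure $\mu^X(dY)$ completes the proof of \eqref{Eq:Mu}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Bogachev} V. I. Bogachev, \emph{Measure Theory}, Vol. II, Springer, 2007.

\bibitem{BD} A. Budhiraja and P. Dupuis, A variational representation for positive
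functionals of infinite dimensional Brownian motion, \emph{Probab. Math. Statist.}
20 (2000), 39--61.

\bibitem{BDM} A. Budhiraja, P. Dupuis and V. Maroulas, Large deviations for infinite
dimensional stochastic dynamical systems, \emph{Ann. Probab.} 36 (2008), 1390--1420.

\bibitem{Cerrai} S. Cerrai, A Khasminskii type averaging principle for stochastic
reaction--diffusion equations, \emph{Ann. Appl. Probab.} 19 (2009), 899--948.

\bibitem{CF} S. Cerrai and M. Freidlin, Averaging principle for a class of stochastic
reaction--diffusion equations, \emph{Probab. Theory Related Fields} 144 (2009),
137--177.

\bibitem{DKZ} G. Da Prato, S. Kwapie\'n and J. Zabczyk, Regularity of solutions of
linear stochastic equations in Hilbert spaces, \emph{Stochastics} 23 (1987), 1--23.

\bibitem{DPZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite
Dimensions}, 2nd ed., Cambridge University Press, 2014.

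\bibitem{DG} D. A. Dawson and J. G\"artner, Large deviations from the McKean--Vlasov
limit for weakly interacting diffusions, \emph{Stochastics} 20 (1987), 247--308.

\bibitem{DE} P. Dupuis and R. S. Ellis, \emph{A Weak Convergence Approach to the
Theory of Large Deviations}, Wiley, 1997.

\bibitem{DS} P. Dupuis and K. Spiliopoulos, Large deviations for multiscale diffusions
via weak convergence methods, \emph{Stochastic Process. Appl.} 122 (2012), 1947--1987.

\bibitem{GaGa} S. Gailus and I. Gasteratos, Large deviations of slow-fast systems
driven by fractional Brownian motion, arXiv:2210.03678.

\bibitem{GSS} I. Gasteratos, M. Salins and K. Spiliopoulos, Moderate deviations for
systems of slow-fast stochastic reaction-diffusion equations, \emph{Stoch. Partial
Differ. Equ. Anal. Comput.} 11 (2023), 503--598.

\bibitem{GG} D. G\k{a}tarek and B. Go\l dys, On weak solutions of stochastic equations
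in Hilbert spaces, \emph{Stochastics Stochastics Rep.} 46 (1994), 41--51.

\bibitem{HHLY} W. Hong, S. Hu, W. Liu and S. Yang, Asymptotics of multi-scale
McKean--Vlasov diffusions with super-linear kernels: a lifted semigroup approach,
arXiv:2604.22510.

\bibitem{HLL} W. Hong, S. Li and W. Liu, Freidlin--Wentzell type large deviation
principle for multi-scale locally monotone SPDEs, arXiv:2102.10855.

\bibitem{HLY} W. Hong, W. Liu and L. Yang, Large deviation principle for multi-scale
fully local monotone stochastic dynamical systems with multiplicative noise,
arXiv:2402.18108.

\bibitem{HSS} W. Hu, M. Salins and K. Spiliopoulos, Large deviations and averaging for
systems of slow-fast stochastic reaction-diffusion equations, \emph{Stoch. Partial
Differ. Equ. Anal. Comput.} 7 (2019), 808--874. Numbering as in arXiv:1710.02618.

\bibitem{Kh} R. Z. Khasminskii, On the principle of averaging the It\^o's stochastic
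differential equations, \emph{Kybernetika} 4 (1968), 260--279.

\bibitem{KOV} C. Kipnis, S. Olla and S. R. S. Varadhan, Hydrodynamics and large
deviation for simple exclusion processes, \emph{Comm. Pure Appl. Math.} 42 (1989),
115--137.

\bibitem{Liptser} R. Liptser, Large deviations for two scaled diffusions,
\emph{Probab. Theory Related Fields} 106 (1996), 71--104.

\bibitem{Puhalskii} A. A. Puhalskii, On large deviations of coupled diffusions with
time scale separation, \emph{Ann. Probab.} 44 (2016), 3111--3186.

\bibitem{QY} H. Qian and G. Yin, Moderate deviations for semilinear stochastic
evolution equations in fast Markovian environments, arXiv:2611.19769.

\bibitem{WRD} W. Wang, A. J. Roberts and J. Duan, Large deviations for slow-fast
stochastic partial differential equations, arXiv:1001.4826.

\end{thebibliography}

\end{document}
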